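\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TL}{\operatorname{TL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cp}{\mathord{\cup}}

\allowdisplaybreaks

\begin{document}

\title[Positive Markov traces in all Coxeter types]{Positive Markov traces on Temperley--Lieb algebras of all Coxeter types}
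\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Coxeter graph has a generalized Temperley--Lieb algebra, which depends on a loop parameter $\delta$ and has a basis indexed by the fully commutative elements. In type $A$, the continuous part of Jones' index theorem says that the Markov trace is positive in every rank once $\delta\geq 2$. We extend this to all types: for every real $\delta\geq 32$, the algebra of every Coxeter graph has a positive Markov trace. The bound is independent of the rank, the degrees and the labels, and it cannot be lowered to $2$. We also show that, for $\delta\geq 2$, positivity for all simply laced graphs is equivalent to positivity for trees with three legs. The proof builds a Potts model with a non-integer number of states from an operator magic square, and glues copies of it using noncrossing matchings.
\end{abstract}

\maketitle

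\section*{Introduction}

Let $\Gamma$ be a Coxeter graph. Graham~\cite{Graham}, and Fan~\cite{Fan} in the simply laced case, attached to $\Gamma$ a quotient $\TL_\delta(\Gamma)$ of the Hecke algebra, the \emph{generalized Temperley--Lieb algebra}. It is generated by idempotents $e_s$, one for each vertex, and has a basis indexed by the \emph{fully commutative} elements of Stembridge~\cite{St}. The size of these algebras is well understood. The finite dimensional ones are classified in~\cite{Graham,St}. Biagioli, Jouhet and Nadeau~\cite{BJN} described the fully commutative elements in all affine types and deduced that the growth is then at most linear. For all other connected simply laced graphs the growth is exponential~\cite{ZS}; see~\cite{Nadeau} for general labels.

Much less is known about their representations on Hilbert spaces, although these are the source of the importance of type $A$. There the algebra has a unique Markov trace, and Jones' index theorem~\cite{Jones} rests on the fact that this trace is positive in every rank exactly when
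\[
\delta\in\{2\cos(\pi/m): m\geq 3\}\cup[2,\infty).
\]
Markov traces have since been constructed in other types, by Geck and Lambropoulou~\cite{GL} in type $B$, by Gomi~\cite{Gomi} for Hecke algebras of finite Coxeter groups, and by Green~\cite{GreenE} for the whole series $E_n$. Green also proposed to look for analogues of Jones' trace for every Coxeter graph~\cite{GreenJ}. On the side of positivity, Orellana~\cite{Orellana} computed the weights in type $B$, and Jones and Reznikoff~\cite{JR} determined the Hilbert space representations in the annular case.

For general graphs, two known constructions suggest that the half-line should disappear. Popova and Samo\u{\i}lenko~\cite{PS} studied representations in which non-adjacent generators are orthogonal. For a tree, nontrivial ones exist if and only if $\delta$ is at least the spectral radius, so no value of $\delta$ serves for all trees. The Potts model~\cite{TL,Martin} does give a positive Markov trace for every simply laced graph, but only when $\delta^2$ is an integer. The purpose of this paper is to show that the half-line survives.\\

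\noindent{\bf Main result}: {\em For every real $\delta\geq 32$ and every Coxeter graph $\Gamma$, the algebra $\TL_\delta(\Gamma)$ has a positive Markov trace. If $\Gamma$ has no edge labeled $4$, it is enough that $\delta^2\geq 512$.}\\

This is Theorem~\ref{thm:main}. We know of no earlier bound that is uniform in the graph, even for trees of maximal degree three. The constant is not optimized, but it cannot be $2$, as Proposition~\ref{prop:sharp} shows. One part of the proof works for all $\delta\geq2$, and shows that a single branch vertex carries the whole difficulty (Theorem~\ref{thm:tripod}).\\

\noindent{\bf Corollary A}: {\em Let $\delta\geq2$. If $\TL_\delta(\Gamma)$ has a positive Markov trace for all trees made of three paths with a common endpoint, then it has one for every simply laced graph.}\\

The main result can also be stated without reference to Coxeter groups (Corollary~\ref{cor:vN}).\\

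\noindent{\bf Corollary B}: {\em For every countable simple graph and every $0<\tau\leq1/512$, there are projections $e_s$ in a tracial von Neumann algebra such that $e_se_te_s=\tau e_s$ when $s$ and $t$ are adjacent, $e_se_t=e_te_s$ otherwise, and any product of $k$ distinct, pairwise non-adjacent projections has trace $\tau^k$.}\\

The proof has three steps. In Section~\ref{sec:spiders} we construct, for each rational $Q\geq512$, an operator analogue of a set with $Q$ elements together with a bijection between two independent copies of it. This gives a $Q$-state Potts model on trees with one branch vertex. The input is a magic square in the tradition of Mermin and Peres~\cite{Mermin}, whose existence modulo every integer is due to Slofstra and Zhang~\cite{SZ}. Representations of $\TL_\delta(A_n)$ on tensor spaces were studied by other means by Bytsko~\cite{Bytsko}.

In Section~\ref{sec:matrices} we replace each infinite leg of such a tree by a matrix algebra. This step is a concrete form of Tannaka--Krein duality for quantum group actions~\cite{BDV,DCY,Neshveyev}, and we prove directly what we need. In Section~\ref{sec:gluing} we glue the resulting pieces along the edges of $\Gamma$; a property of meanders shows that the glued state is a trace. Section~\ref{sec:further} contains the consequences and some questions.

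\section{Temperley--Lieb algebras and Markov traces}
\label{sec:prelim}

This section fixes the definitions and records three elementary facts. Algebras are complex and unital. A \emph{state} on a $*$-algebra is a linear form $\omega$ with $\omega(1)=1$ and $\omega(y^*y)\geq0$ for all $y$. A tensor product of states is a state. Throughout,
\[
\delta>0,\qquad Q=\delta^2,\qquad \tau=1/Q .
\]

\subsection{The algebras}

Let $\Gamma$ have finite vertex set $S$ and Coxeter matrix $(m_{st})$. Its edges are the pairs with $m_{st}\geq3$, and it is \emph{simply laced} if all of them have label $3$. Put $\gamma_{m,j}=4\cos^2(j\pi/m)$ for $1\leq j<m/2$.

The algebra $\TL_\delta(\Gamma)$ is generated by idempotents $e_s$, $s\in S$, with $e_se_t=e_te_s$ if $m_{st}=2$, and
\begin{equation}\label{eq:rel}
e_s\prod_{1\leq j<m/2}\bigl(Q\,e_te_s-\gamma_{m,j}\bigr)\cdot\eta=0\qquad\text{if }3\leq m=m_{st}<\infty .
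\end{equation}
Here $\eta=1$ for odd $m$ and $\eta=e_t$ for even $m$. For $m=3$ this reads $e_se_te_s=\tau e_s$. This is Graham's algebra at $\delta=v+v^{-1}$: the element $\delta e_s$ is the image of the Kazhdan--Lusztig generator $C'_s$, and the left side of~\eqref{eq:rel} is proportional to the Kazhdan--Lusztig element of the longest word in $s,t$. We make it a $*$-algebra by $e_s^*=e_s$.

\subsection{Admissible parameters}

We use the strong form of the Markov property, imposed at every vertex, as in~\cite{Gomi} and~\cite[\S2]{GreenE}.

\begin{definition}
A \emph{positive Markov trace} on $\TL_\delta(\Gamma)$ is a state $\tr$ such that $\tr(yz)=\tr(zy)$ for all $y,z$, and
\[
\tr(y\,e_s)=\tau\tr(y)
\]
whenever $s\in S$ and $y$ is a word in the generators other than $e_s$. If one exists, we say that $\delta$ is \emph{admissible} for $\Gamma$.
\end{definition}

Admissibility passes to induced subgraphs. A state has modulus at most $1$ on any word in projections. Hence any sequence of such states, on countably many generators, has a subsequence converging on every word. We refer to this as \emph{compactness}.

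\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item The admissible values for $\Gamma$ form a closed subset of $(0,\infty)$.
\item If $\Gamma$ is simply laced and $Q$ is an integer, then $\delta$ is admissible.
\item Let $\Gamma'$ be obtained from $\Gamma$ by changing each label $4$ into $3$. If $\delta$ is admissible for $\Gamma'$, then $\sqrt2\,\delta$ is admissible for $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from compactness, because the relations depend continuously on $\delta$.

Part (b) is the classical Potts construction. Order $S$, and take the twisted group algebra of $(\Z/Q)^S$ generated by unitaries $u_s$ of order $Q$, where $u_su_t=e^{2\pi i/Q}u_tu_s$ for adjacent $s<t$ and the other pairs commute. Put $e_s=\tau\sum_{j\in\Z/Q}u_s^j$. For adjacent $s,t$ and $j\neq0$ we have $e_su_t^je_s=0$, so $e_se_te_s=\tau e_s$. The coefficient of the identity is a positive Markov trace.

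For (c), let $\Gamma''$ be the simply laced graph whose edges are the edges of $\Gamma$ with label different from $4$. Put $e_s=e'_s\otimes e''_s$ in $\TL_\delta(\Gamma')\otimes\TL_{\sqrt2}(\Gamma'')$. On an edge of $\Gamma''$ we have $e_s(2Q\,e_te_s)^k=e'_s(Q\,e'_te'_s)^k\otimes e''_s$ for all $k\geq0$, so~\eqref{eq:rel} holds with $2Q$ in place of $Q$. On an edge labeled $4$, the elements $e_s''$ and $e_t''$ commute, so $2Q\,e_se_te_se_t=2e_se_t$, which is again~\eqref{eq:rel}. The product of the two traces is a positive Markov trace.
\end{proof}

\subsection{Spiders}

For $d\geq1$, the \emph{spider} with $d$ legs is the simply laced tree formed by a center and $d$ infinite paths starting from it. Let $\cS_d$ be its Temperley--Lieb algebra, defined by the same presentation. We write $p$ for the generator at the center, and $e_{i,k}$ for the generator on leg $i$ at distance $k\geq1$.

\begin{definition}
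A \emph{leg trace} on $\cS_d$ is a tracial state such that $\tr(y\,e_{i,k})=\tau\tr(y)$ for every word $y$ containing no $e_{i,l}$ with $l\geq k$.
\end{definition}

\section{Traces on spiders}
\label{sec:spiders}

In this section $Q$ is a rational number with $Q\geq512$, and $N\geq2$ is an integer such that $NQ\in\Z$. We show that every $\cS_d$ has a leg trace. The essential point is that our estimates do not depend on $N$.

\subsection{A magic square}

Consider the complete bipartite graph $K_{4,4}$. Put $\sg(a)=1$ for the vertices on one side and $\sg(a)=-1$ for the others, and fix a vertex $o$. Let $G$ be the group generated by a central element $J$ and elements $u_f$, one for each edge $f$, with the following relations: $J^N=u_f^N=1$; the four $u_f$ at a vertex $a$ commute; and $\prod_{f\ni a}u_f^{\sg(a)}$ equals $J$ if $a=o$ and $1$ otherwise.

\begin{theorem}[Slofstra--Zhang {\cite[Theorem 1.3]{SZ}}]\label{thm:SZ}
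The element $J$ has order $N$ in $G$.
\end{theorem}

Their theorem covers every graph of minimal degree at least $4$ and girth at least $4$, and every $N\geq2$, prime or not.

Let $\zeta=e^{2\pi i/N}$, and let $B$ be the direct summand of the group von Neumann algebra of $G$ on which $J=\zeta$. It is nonzero by Theorem~\ref{thm:SZ}, and has a tracial state $\tr_B$.

An \emph{outcome at} a vertex $a$ is a family $\alpha=(\alpha_f)_{f\ni a}$ in $\Z/N$ such that $\sg(a)\sum_f\alpha_f$ is $1$ if $a=o$ and $0$ otherwise. Let $\Omega$ be the set of all outcomes at all vertices. Let $\Pi_\alpha\in B$ be the joint spectral projection on which $u_f=\zeta^{\alpha_f}$ for all $f\ni a$. For each $a$, the projections of the outcomes at $a$ have sum $1$.

A \emph{flow} is a real function $\phi(f,k)$ of an edge $f$ and an element $k\in\Z/N$. It defines a function on $\Omega$ by
\[
\partial\phi(\alpha)=\sg(a)\sum_{f\ni a}\phi(f,\alpha_f)\qquad\text{for $\alpha$ at $a$.}
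\]
We have $\sum_\alpha\partial\phi(\alpha)\Pi_\alpha=0$, since each edge $f$ contributes the same function of $u_f$ twice, with opposite signs.

Let $\chi$ be the indicator function of the outcomes at $o$. We say that $g:\Omega\to\R$ has \emph{degree} $\lambda$ if $g=\lambda\chi+\partial\phi$ for some flow $\phi$. In that case
\begin{equation}\label{eq:degree}
\sum_{\alpha}g(\alpha)\Pi_\alpha=\lambda ,
\end{equation}
so the degree is unique. We call $g$ \emph{integral} if $\lambda$ and all values of $\phi$ can be chosen in $\Z$. This is stronger than taking integer values. As $K_{4,4}$ is connected and has eight vertices, a constant function $c$ has degree $8c$.

\subsection{Tests}

A \emph{test} is a subset of $\Omega$ of one of the following two kinds:
\begin{itemize}
\item all outcomes at one vertex;
\item for an edge $f=\{a,a'\}$ and a set $Z\subseteq\Z/N$, the outcomes at $a$ with $\alpha_f\in Z$ together with the outcomes at $a'$ with $\alpha_f\notin Z$.
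\end{itemize}
Every test $I$ satisfies $\sum_{\alpha\in I}\Pi_\alpha=1$. For the second kind, this sum consists of two complementary spectral projections of $u_f$.

\begin{lemma}\label{lem:tests}
Let $g$ be integral of degree $\lambda$. Suppose that $g=c+\partial\psi$ for a constant $c$ and a flow $\psi$, where $|\psi|\leq r$ and $c-4r>-1$. Then $g$ is a sum of exactly $\lambda$ indicator functions of tests.
\end{lemma}

\begin{proof}
Write $g=\lambda\chi+\partial\phi$ with $\phi$ integer-valued, and put $\nu=\phi-\psi$. Then $\partial\nu(\alpha)$ depends only on the vertex of $\alpha$. Let $f,f'$ be two edges at a vertex. Any pair $(k,l)$ occurs as $(\alpha_f,\alpha_{f'})$ in an outcome, and changing it to $(k+1,l-1)$ gives another outcome. Therefore $\nu(f,k+1)-\nu(f,k)$ does not depend on $k$. Summing over $k\in\Z/N$ shows that it is zero. It follows that all differences $\psi(f,k)-\psi(f,l)$ are integers.

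For $a\in f$, define the nonnegative integers
\[
\psi_{f,a}(k)=\sg(a)\psi(f,k)-\min_l\,\sg(a)\psi(f,l).
\]
For $\alpha$ at $a$ we get $g(\alpha)=c_a+\sum_{f\ni a}\psi_{f,a}(\alpha_f)$, where $c_a$ is an integer and $c_a\geq c-4r>-1$. Take $c_a$ copies of the test of all outcomes at $a$. For an edge $f=\{a,a'\}$, the sum $\psi_{f,a}(k)+\psi_{f,a'}(k)$ is a constant $L_f$. Take the tests given by the sets $\{k:\psi_{f,a}(k)\geq j\}$ for $1\leq j\leq L_f$. The indicator functions of all these tests add up to $g$, and by~\eqref{eq:degree} there are $\lambda$ of them.
\end{proof}

\subsection{A set with $Q$ elements}

If $Q$ were an integer, the next statement would hold with $|X|=Q$, all $x_v=1$, and $R$ the graph of a bijection.

\begin{proposition}\label{prop:set}
There are a finite set $X$, projections $x_v\in B$ for $v\in X$, and a subset $R\subseteq X\times X$, such that $\sum_{v}x_v=Q$ and, for every $w\in X$,
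\[
\sum_{v:\,(v,w)\in R}x_v=1,\qquad \sum_{v:\,(w,v)\in R}x_v=1 .
\]
\end{proposition}

\begin{proof}
We round twice. Write $[y]=\lfloor y+1/2\rfloor$, applied entrywise to functions.

Let $\phi_0(f,k)$ be the representative of $k$ in $\{0,\dots,N-1\}$, and put $\sigma=(\chi-\partial\phi_0)/N$. By the definition of outcomes, $\sigma$ takes integer values. Moreover $N\sigma$ is integral of degree $1$. The function $Q/8-NQ\sigma$ has degree $0$, so it equals $\partial\psi$ for some flow $\psi$. Put $z=\partial[\psi]$ and $h=[\psi]-\psi$, and define
\[
n=NQ\sigma+z=Q/8+\partial h .
\]
Then $n$ takes integer values and has degree $Q$. Since $|h|\leq1/2$, we have $n\geq62$.

Next consider two symmetric functions on $\Omega\times\Omega$:
\begin{align*}
T_0(\alpha,\beta)&=N^2Q\,\sigma(\alpha)\sigma(\beta)+\chi(\alpha)z(\beta)+z(\alpha)\chi(\beta),\\
T_1(\alpha,\beta)&=\tfrac18\bigl(n(\alpha)+n(\beta)\bigr)-\tfrac1{64}Q .
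\end{align*}
Fix $\beta$. The function $T_0(\cdot,\beta)$ is a combination of $N\sigma$, $\chi$ and $z$, with the integer coefficients $NQ\sigma(\beta)$, $z(\beta)$ and $\chi(\beta)$. So it is integral of degree $n(\beta)$. The function $T_1(\cdot,\beta)=n(\beta)/8+\partial h/8$ also has degree $n(\beta)$.

Thus all rows and all columns of $T_1-T_0$ lie in the image of $\partial$. By linear algebra, $T_1-T_0=(\partial\otimes\partial)\Psi$ for some real function $\Psi$, which we may take symmetric. Put
\[
T=T_0+(\partial\otimes\partial)[\Psi]=T_1+(\partial\otimes\partial)([\Psi]-\Psi).
\]
The function $T$ is symmetric. The first expression shows that $T(\cdot,\beta)$ is integral of degree $n(\beta)$. The second shows that $T(\cdot,\beta)=n(\beta)/8+\partial\psi_\beta$, with $|\psi_\beta|\leq\frac1{16}+2$. Since $\frac{62}{8}-4\cdot\frac{33}{16}=-\frac12$, Lemma~\ref{lem:tests} writes $T(\cdot,\beta)$ as the sum of the indicator functions of tests $I_{\beta,1},\dots,I_{\beta,n(\beta)}$.

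Let $X=\{(\alpha,i):\alpha\in\Omega,\ 1\leq i\leq n(\alpha)\}$ and $x_{(\alpha,i)}=\Pi_\alpha$. Then $\sum_v x_v=Q$ by~\eqref{eq:degree}. For each ordered pair $(\alpha,\beta)$, the sets
\[
\{i:\beta\in I_{\alpha,i}\}\qquad\text{and}\qquad\{j:\alpha\in I_{\beta,j}\}
\]
both have $T(\alpha,\beta)$ elements. Choose a bijection between them, and put $((\alpha,i),(\beta,j))$ in $R$ when $i$ corresponds to $j$. The column of $R$ indexed by $(\beta,j)$ contains exactly one element $(\alpha,i)$ for each $\alpha\in I_{\beta,j}$, and no other element. Its projections therefore have sum $1$. The same argument applies to the rows.
\end{proof}

\subsection{The Potts model}

\begin{theorem}\label{thm:spider}
If $Q\geq512$ is rational, then $\cS_d$ has a leg trace for every $d$.
\end{theorem}

\begin{proof}
Let $M$ be the algebra of $X\times X$ matrices $(y_{vw})$ with $y_{vw}\in x_vBx_w$. It has the tracial state $\tr(y)=\tau\sum_v\tr_B(y_{vv})$. Let $1_v\in M$ be the matrix whose only nonzero entry is $x_v$ in position $(v,v)$. Define
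\[
\bar p=(\tau\,x_vx_w)_{v,w}\in M,\qquad q=\sum_{(v,w)\in R}1_v\otimes1_w\in M\otimes M .
\]
Both are projections, the first because $\sum_vx_v=Q$.

Let $A\subseteq X$ satisfy $\sum_{v\in A}x_v=1$, and put $1_A=\sum_{v\in A}1_v$. Projections with sum $1$ are pairwise orthogonal, so
\[
\bar p\,1_A\,\bar p=\tau\bar p,\qquad 1_A\,\bar p\,1_A=\tau1_A,\qquad \tr(1_A)=\tau .
\]
Apply this to the columns and the rows of $R$. We find that $q$ satisfies the two relations of an edge labeled $3$ with $\bar p\otimes1$, and also with $1\otimes\bar p$, and that $(\id\otimes\tr)(q)=\tau$.

Now take the tensor product of copies of $M$, one for a central site and one for each site $(i,j)$ with $1\leq i\leq d$ and $j\geq1$. By $(i,0)$ we mean the central site. Send $p$ to $\bar p$ at the central site, $e_{i,2j}$ to $\bar p$ at the site $(i,j)$, and $e_{i,2j-1}$ to $q$ at the sites $(i,j-1),(i,j)$. The copies of $q$ commute with each other because the $1_v$ do. So this is a $*$-homomorphism on $\cS_d$, and we pull back the product trace.

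Let $y$ be a word containing no $e_{i,l}$ with $l\geq k$. If $k=2j-1$, then $y$ is trivial at the site $(i,j)$, and we use $(\id\otimes\tr)(q)=\tau$. If $k=2j$, then at that site $y$ involves only the $1_v$, and $\tr(1_v\bar p)=\tau\tr(1_v)$. In both cases $\tr(ye_{i,k})=\tau\tr(y)$.
\end{proof}

\section{Replacing legs by matrices}
\label{sec:matrices}

In this section $\delta\geq2$ is arbitrary. Starting from a leg trace, we produce a projection which interacts with each neighbor through a single matrix algebra.

\subsection{Weights and matchings}

A \emph{weight} on a finite set $C$ is a function $\rho:C\to(0,\infty)$ with
\[
\sum_{c}\rho(c)=1,\qquad\sum_c\rho(c)^{-1}=Q .
\]
We also write $\rho$ for the state $h\mapsto\sum_c\rho(c)h_{cc}$ on the matrix algebra $M_C$, whose matrix units are denoted by $\epsilon_{cc'}$. For a noncrossing perfect matching $\pi$ of $\{1,\dots,2n\}$, define
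\[
\pi^\rho(c_1,\dots,c_{2n})=\prod_{\substack{\{k<l\}\in\pi\\ k\text{ even}}}\delta\rho(c_k)
\]
if $c_k=c_l$ for every arc $\{k,l\}$ of $\pi$, and let it be $0$ otherwise. Every arc of $\pi$ joins an odd position to an even one.

\begin{theorem}\label{thm:vertex}
Suppose that $\cS_d$ has a leg trace. Let $\rho_1,\dots,\rho_d$ be weights on $C_1,\dots,C_d$, and put $C=\prod_iC_i$ and $\rho=\bigotimes_i\rho_i$. Then there are a $*$-algebra $\cB$, a state $\omega$ on $\cB$, and a projection $P=(P_{ab})\in\cB\otimes M_C$ with the following properties.
\begin{enumerate}[(a)]
\item Fix $i$, and write $P=\sum_{c,c'\in C_i}P^{cc'}\otimes\epsilon_{cc'}$ with respect to the factor $M_{C_i}$. Then $PhP=\rho_i(h)P$ for $h\in M_{C_i}$, and $\sum_c\rho_i(c)^{-1}P^{cc}=1$.
\item As a function of its indices, $\omega(P_{a_1b_1}\cdots P_{a_nb_n})$ is a linear combination of products $\prod_i\pi_i^{\rho_i}$. Here the $\pi_i$ are noncrossing matchings, and the $i$th factor is evaluated on the $i$th coordinates of $(a_1,b_1,\dots,a_n,b_n)$.
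\item $(\omega\otimes\rho)(PY)=(\omega\otimes\rho)(YP)$ for all $Y\in\cB\otimes M_C$.
\end{enumerate}
\end{theorem}

By (b) with $n=1$, the matrix $(\omega\otimes\id)(P)$ is scalar. Then (a) gives
\begin{equation}\label{eq:markov}
(\omega\otimes\id)(P)=\tau .
\end{equation}
The proof of the theorem occupies the rest of the section.

\subsection{Diagrams}

For even $k,l\geq0$, let $\cT(k,l)$ be the vector space whose basis consists of the $d$-tuples of Temperley--Lieb diagrams from $k$ points to $l$ points. Composition, juxtaposition $\otimes$ and reflection $*$ are performed in each of the $d$ components, and each closed loop counts for $\delta$. We write $1_k$ for $k$ vertical strands, $\cp$ for one cup, and $\cp_k\in\cT(0,2k)$ for $k$ nested cups, each taken in all components.

Since $\delta\geq2$, the form $(D,D')\mapsto D^*D'$ on $\cT(0,l)$ is positive definite, and each $\cT(k,k)$ is a finite dimensional $C^*$-algebra (see~\cite{Jones,GHJ}). We map $\cT(k,k)$ to $\cS_d$ in the usual way: $\delta e_{i,j}$ is the image of the diagram with a cap and a cup at the positions $j,j+1$ of component $i$.

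Call a morphism \emph{straight} if it has the form $1_1\otimes D$. Let $\cW$ be the linear $*$-category obtained from $\cT$ by adjoining a self-adjoint endomorphism $p$ of each even $k\geq2$, subject only to the relations
\[
pD=Dp\qquad\text{for all straight }D .
\]
Adding an even number of vertical strands on the right is a functor on $\cW$, with $p\otimes1_k=p$. By the relations, $y\otimes1$ commutes with diagrams drawn on the added strands. For $y\in\cW(k,k)$ put
\[
\cl(y)=\cp_k^*\,(y\otimes1_k)\,\cp_k\in\cW(0,0).
\]
Sliding a diagram along the closing strands gives $\cl(Dy)=\cl(yD)$ for $D$ in $\cT$.

We next carry the leg trace over to $\cW$. For even $L\geq\max(k,2)$, let $\iota_k\in\cT(k,L)$ be the isometry formed by $1_k$ followed on the right by $(L-k)/2$ copies of $\delta^{-d/2}\cp$. Let $y$ be a word in $\cW$ passing only through objects at most $L$. Define $\hat y\in\cS_d$ by replacing each diagram $D\in\cT(k,l)$ by $\iota_lD\iota_k^*$, and each $p\in\cW(k,k)$ by $p\,\iota_k\iota_k^*$. This respects the relations, because the straight elements of $\cT(L,L)$ are generated by the $e_{i,j}$ with $j\geq2$. For $y\in\cW(k,k)$ put
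\[
\Tr(y)=\delta^{dL}\tr(\hat y).
\]
Passing from $L$ to $L+2$ multiplies $\hat y$ by $\prod_ie_{i,L+1}$, and hence multiplies $\tr(\hat y)$ by $\delta^{-2d}$. So $\Tr$ does not depend on $L$ and is well defined on $\cW$. It satisfies
\[
\Tr(1_0)=1,\qquad\Tr(yz)=\Tr(zy),\qquad\Tr(yy^*)\geq0 .
\]

\begin{lemma}\label{lem:closure}
We have $\Tr(y)=\Tr(\cl y)$ for all $y\in\cW(k,k)$.
\end{lemma}

\begin{proof}
Replacing $y$ by $\iota_ky\iota_k^*$ changes neither side. After inserting $\iota^*\iota$ between consecutive letters, we may assume that $y$ is a word in $p$ and $\cT(L,L)$. Then $y$ at level $L$ and $y\otimes1_L$ at level $2L$ have the same image $\hat y$, and
\[
\Tr(\cl y)=\delta^{2dL}\tr(\hat y\,\cp_L\cp_L^*).
\]
A diagram on $j$ strands either has its last strand vertical, or is a product in which the last generator occurs once. So for $j>L$, the leg property lets us close the last strand of one component of the factor following $\hat y$, at the cost of a factor $\delta^{-1}$. Doing this $dL$ times turns $\cp_L\cp_L^*$ into $1_L$, and leaves $\delta^{dL}\tr(\hat y)$.
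\end{proof}

In particular, on diagrams $\Tr$ is the usual trace obtained by counting loops, which is faithful.

For $y\in\cW(0,l)$ put $\theta(y)=p\,(\cp\otimes1_l)\,y$, and let $\xi_n=\theta^n(1_0)\in\cW(0,2n)$.

\begin{lemma}\label{lem:normal}
Every word in $\cW(0,l)$ with $n$ letters $p$ equals $D\xi_n$ for some $D\in\cT(2n,l)$.
\end{lemma}

\begin{proof}
By induction it is enough to treat $pD\xi_n$, where $l\geq2$. The morphism $D'=(1_1\otimes\cp^*\otimes1_{l-1})(1_2\otimes D)$ is straight, and $D=D'(\cp\otimes1_{2n})$ by the zigzag identity. Hence $pD\xi_n=D'\xi_{n+1}$.
\end{proof}

\subsection{Construction of the state}

Let $\cF$ be the free algebra on symbols $P_{ab}$, $a,b\in C$, with $P_{ab}^*=P_{ba}$. Let $V=\C^C$. We define a $*$-functor $\Phi$ from $\cW$ to matrices over $\cF$, which sends $k$ to $V^{\otimes k}$. It sends $p$ to $P=(P_{ab})$ acting on the first factor. It sends a cup at the positions $j,j+1$ of component $i$ to the vector
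\[
\sum_{c\in C_i}\bigl(\delta\rho_i(c)\bigr)^{(-1)^j/2}\;c\otimes c .
\]
The zigzag identities hold because the exponents alternate. Loops have value $\delta$ for both parities of $j$, by the two conditions defining a weight. On $\cT$ this is the familiar spin representation~\cite{TL,PP}, which is faithful because the forms $D^*D'$ are positive definite.

For $b\in C$ put $\kappa(b)=\prod_i(\delta\rho_i(b_i))^{1/2}$. The coordinate of $\Phi(\theta y)$ at $(a,b,\mathbf c)$ is $\kappa(b)^{-1}P_{ab}\,\Phi(y)_{\mathbf c}$. Therefore
\begin{equation}\label{eq:xi}
\Phi(\xi_n)_{a_1,b_1,\dots,a_n,b_n}=\kappa(b_1)^{-1}\cdots\kappa(b_n)^{-1}\,P_{a_1b_1}\cdots P_{a_nb_n}.
\end{equation}

For $y\in\cW(0,l)$, let $\EE(y)\in\cT(0,l)$ be the unique element such that $D^*\EE(y)=\Tr(D^*y)$ for all $D\in\cT(0,l)$. Then $\EE(Dy)=D\,\EE(y)$ for every diagram $D$. By~\eqref{eq:xi}, there is a unique linear form $\omega$ on $\cF$ such that $\omega\Phi(\xi_n)=\Phi(\EE\xi_n)$ for all $n\geq0$, where $\omega$ is applied to each entry. Lemma~\ref{lem:normal} now gives
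\begin{equation}\label{eq:E}
\omega\Phi(y)=\Phi(\EE y)
\end{equation}
for all $y\in\cW(0,l)$.

Any $y\in\cW(k,l)$ can be written as $(1_l\otimes\cp_k^*)(y'\otimes1_k)$, where $y'=(y\otimes1_k)\cp_k$ lies in $\cW(0,l+k)$. So $\omega\Phi(y)$ always belongs to $\Phi(\cT(k,l))$, and we use~\eqref{eq:E} to define $\EE$ on all of $\cW$. This map commutes with composition by diagrams on either side and with adding strands on the right. It therefore commutes with $\cl$. On $\cW(0,0)$ it equals $\Tr$, so Lemma~\ref{lem:closure} yields
\begin{equation}\label{eq:TrE}
\Tr(\EE y)=\Tr(y)\qquad\text{for }y\in\cW(k,k).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
{\bf Property (a).} Let $e_i\in\cT(2,2)$ be the element corresponding to $e_{i,1}$. Let $r$ range over the self-adjoint elements
\[
p^2-p,\qquad pe_ip-\tau p,\qquad e_ipe_i-\tau e_i
\]
of $\cW(2,2)$, and let $\cB$ be the quotient of $\cF$ by the ideal generated by the entries of all $\Phi(r)$. We have
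\[
\Phi(e_i)=\tau\sum_{c,c'\in C_i}\bigl(\rho_i(c)\rho_i(c')\bigr)^{-1/2}\epsilon_{cc'}\otimes\epsilon_{cc'} .
\]
So the three relations say exactly that $P$ is a projection satisfying (a).

We check that $\omega$ vanishes on the ideal. Let $f,f'$ be monomials of degrees $n,n'$, and let $g$ be an entry of $\Phi(r)$. Up to a nonzero scalar, $fgf'$ is a coordinate of $\Phi(y)$, where
\[
y=\theta^n\bigl((r\otimes1_{2n'+2})(\cp_2\otimes1_{2n'})\,\xi_{n'}\bigr).
\]
The relation $r=0$ holds in $\cS_d$, so $\hat y=0$. Hence $\EE(y)=0$, and $\omega(fgf')=0$ by~\eqref{eq:E}.

{\bf Positivity.} Clearly $\omega(1)=1$. By (a), the unit of $\cB$ is a linear combination of the $P_{ab}$. So every element of $\cB$ is a combination of monomials of a single degree $n$. Put $H=\EE(\xi_n\xi_n^*)$. For all $D\in\cT(2n,2n)$, Equation~\eqref{eq:TrE} gives
\[
\Tr(D^*HD)=\Tr\bigl((D^*\xi_n)(D^*\xi_n)^*\bigr)\geq0 .
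\]
As $\Tr$ is a faithful trace on this $C^*$-algebra, $H$ is positive, and so is $\Phi(H)$. By~\eqref{eq:xi} and~\eqref{eq:E}, $\Phi(H)$ is congruent to the matrix $(\omega(ff'^*))$ indexed by the monomials of degree $n$. Thus $\omega$ is a state.

{\bf Property (b).} The element $\EE(\xi_n)$ is a combination of $d$-tuples of noncrossing matchings. Under $\Phi$, an arc $\{k<l\}$ of component $i$ forces $c_k=c_l$ and contributes $(\delta\rho_i(c_k))^{(-1)^k/2}$. Each arc has exactly one even endpoint, so multiplying by $\kappa(b_1)\cdots\kappa(b_n)$ raises each of these exponents by $1/2$. The result is $\prod_i\pi_i^{\rho_i}$.

{\bf Property (c).} For $D\in\cT(k,l)$ with $k,l\geq2$, put
\[
\Lambda D=\delta^{-d}\,(1_1\otimes\cp^*\otimes1_{l-1})(1_2\otimes D)(1_1\otimes\cp\otimes1_{k-1}).
\]
This closes the first strand of $D$ on the left and adds a new vertical one. It is straight, and $\Phi(\Lambda D)=1\otimes(\rho\otimes\id)\Phi(D)$. Closing a strand on the left or on the right produces the same number of loops, so $\Tr(D'^*\Lambda D)=\Tr(D'^*D)$ for every straight $D'$.

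Take $y\in\cW(k,l)$ and $D=\EE(py-yp)$. By~\eqref{eq:TrE},
\[
\Tr\bigl((\Lambda D)^*\Lambda D\bigr)=\Tr\bigl((\Lambda D)^*(py-yp)\bigr)=0,
\]
because $p$ commutes with $(\Lambda D)^*$. Hence $\Lambda D=0$, that is,
\[
(\omega\otimes\rho\otimes\id)\,\Phi(py-yp)=0 .
\]
Choose $y=(\cp\otimes1_{2n})\,\xi_n\,\cp^*$. Fixing the indices on all strands but the first, we extract from $\Phi(y)$ a nonzero multiple of any prescribed $f\otimes\epsilon_{ab}$, where $f$ is a monomial of degree $n$ and $a,b\in C$. So (c) holds for these elements, and they span $\cB\otimes M_C$.
\end{proof}

\section{Arbitrary Coxeter graphs}
\label{sec:gluing}

We now place a projection from Theorem~\ref{thm:vertex} at each vertex of $\Gamma$, and let adjacent vertices share a matrix algebra. The two ends of an edge generally use different states on this algebra. The main point is that the Temperley--Lieb algebra cannot tell them apart.

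\subsection{Weights on edges}

\begin{definition}
Let $\rho,\rho'$ be weights on the same set $C$, and put $\gamma(c)=Q\rho(c)\rho'(c)$. The pair is \emph{balanced} if $\rho$ and $\rho'$ give the same mass to each level set of $\gamma$. It is \emph{of type $m$} if all values of $\gamma$ are among the $\gamma_{m,j}$. Type $\infty$ imposes no condition.
\end{definition}

\begin{lemma}\label{lem:weights}
A balanced pair of type $m$ exists if $Q\geq4$ and $m$ is infinite or divisible by $3$. It exists for every $m\geq5$ if $Q\geq512$.
\end{lemma}

\begin{proof}
Suppose we have finitely many positive numbers $\mu_i,g_i$ such that
\begin{equation}\label{eq:mu}
\sum_i\mu_i=\sum_i\mu_ig_i=1,\qquad\mu_i^2g_i\geq4\tau .
\end{equation}
For each $i$ take two points. Let $\rho$ take on them the two positive roots of $X^2-\mu_ig_iX+\tau g_i$, and let $\rho'$ take the same values in the opposite order. The roots have sum $\mu_ig_i$, and their inverses have sum $Q\mu_i$. So $(\rho,\rho')$ is a balanced pair of weights, and $\gamma=g_i$ on the $i$th pair of points.

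For the first assertion take $\mu_1=g_1=1$. Now let $m\geq5$ be finite and prime to $3$. There is an integer $j$ with $4/11\leq j/m\leq3/7$. This is clear for $m\geq16$, and for $m=5,7,8,10,11,13,14$ one takes $j=2,3,3,4,4,5,6$. Put
\[
g_1=\gamma_{m,j}\in[0.19,\,0.7],\qquad g_2=\gamma_{m,1}\in[2.6,\,4].
\]
The equations in~\eqref{eq:mu} give $\mu_1=\frac{g_2-1}{g_2-g_1}\geq0.6$ and $\mu_2=\frac{1-g_1}{g_2-g_1}\geq0.3/g_2$. Hence $\mu_1^2g_1>0.06$ and $\mu_2^2g_2>0.02$, while $4\tau<0.01$.
\end{proof}

\subsection{Meanders}

\begin{lemma}\label{lem:meander}
Let $\rho,\rho'$ be weights on $C$, and let $\pi,\pi'$ be noncrossing matchings of $2n$ points. The matrix with $(c_0,c_{2n})$ entry
\[
\sum_{c_1,\dots,c_{2n-1}}\pi^{\rho}(c_0,\dots,c_{2n-1})\;\pi'^{\,\rho'}(c_1,\dots,c_{2n})
\]
is a scalar multiple of the diagonal matrix with entries $\gamma(c)^k$, for some $k\geq0$.
\end{lemma}

\begin{proof}
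Place the points $0,\dots,2n$ on a horizontal line. Draw $\pi$ with semicircles above the line, on $0,\dots,2n-1$. Draw $\pi'$ below the line, on $1,\dots,2n$. We obtain some closed loops and one simple path from $0$ to $2n$. In a nonzero term the index is constant along each of them, and the loops only contribute a scalar.

The path uses upper and lower arcs alternately, say $r$ of each. It runs along upper arcs from an even point to an odd one, and along lower arcs from an odd point to an even one. With the present numbering, an upper arc has the factor $\delta\rho(c)$ when its left end is odd, and a lower arc has the factor $\delta\rho'(c)$ when its left end is even. In both cases this means that the arc is traversed leftwards. So the path contributes $(\delta\rho(c))^k(\delta\rho'(c))^{k'}$, where $k$ and $k'$ count the leftward upper and lower arcs.

Extend the path by a vertical ray below $0$ and a vertical ray above $2n$. It remains a simple curve, and it is directed upwards at both ends, so its total turning is zero. Counted in counterclockwise half-turns, the upper arcs contribute $k-(r-k)$ and the lower arcs contribute $(r-k')-k'$. Therefore $k=k'$, and the path contributes $\gamma(c)^k$.
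\end{proof}

\subsection{Gluing}

\begin{theorem}\label{thm:glue}
Let $\delta\geq2$, and suppose that $\cS_d$ has a leg trace. Let $\Gamma$ have maximal degree at most $d$, and suppose that a balanced pair of type $m$ exists for every edge label $m$ of $\Gamma$. Then $\delta$ is admissible for $\Gamma$.
\end{theorem}

\begin{proof}
By attaching a new neighbor to each isolated vertex, we may assume that there is none. For each edge $f=\{s,t\}$, choose a balanced pair $(\rho_{f,s},\rho_{f,t})$ of type $m_{st}$ on a set $C_f$, with associated function $\gamma_f$. A leg trace restricts to spiders with fewer legs. So Theorem~\ref{thm:vertex}, applied to the weights $\rho_{f,s}$ with $f\ni s$, gives a triple $(\cB_s,\omega_s,P_s)$ for each vertex $s$. We regard all the $P_s$ as elements of
\[
\bigotimes_{s}\cB_s\otimes\bigotimes_fM_{C_f}.
\]

{\bf The relations hold.} If $s$ and $t$ are not adjacent, then $P_s$ and $P_t$ involve different factors and commute. If $f=\{s,t\}$ is an edge, they share only the factor $M_{C_f}$. Decompose $P_t$ along this factor and put $q_c=P_t^{cc}/\rho_{f,t}(c)$. Taking the $(c,c')$ entry of the identity $P_t\epsilon_{cc'}P_t=\rho_{f,t}(\epsilon_{cc'})P_t$ shows that the $q_c$ are orthogonal idempotents. Their sum is $1$ by (a), and they commute with $P_s$. Property (a) for $P_s$ gives
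\[
Q\,P_sP_tP_s=Q\,P_s\sum_c\rho_{f,s}(c)P_t^{cc}=P_s\sum_c\gamma_f(c)\,q_c .
\]
Hence $P_s\,g(QP_tP_s)=P_s\sum_cg(\gamma_f(c))q_c$ for every polynomial $g$, and~\eqref{eq:rel} follows. So $e_s\mapsto P_s$ is a $*$-homomorphism.

{\bf The state does not depend on choices.} For each edge $f$, choose $\rho_f\in\{\rho_{f,s},\rho_{f,t}\}$. Let $\tr$ be the state on $\TL_\delta(\Gamma)$ induced by $\bigotimes_s\omega_s\otimes\bigotimes_f\rho_f$.

Let $y$ be a word in the $P_s$. Expand it in matrix entries and apply all the $\omega_s$. By (b), the result is a linear combination of tensor products $\bigotimes_fh_f$. For $f=\{s,t\}$, the matrix $h_f$ is obtained by contracting a tensor $\pi^{\rho_{f,s}}$ with a tensor $\pi'^{\,\rho_{f,t}}$, following the subword of $y$ in the letters $s,t$.

We can make this subword equal to $(st)^n$ by inserting dummy letters which act as identity matrices. Each dummy letter adds to $\pi$ or $\pi'$ an arc $\{2j-1,2j\}$. Such an arc has factor $1$, creates no crossing, and preserves the parity of the other positions. Lemma~\ref{lem:meander} now shows that $h_f$ is a multiple of a power of the diagonal matrix $\gamma_f$. As the pair is balanced, $\rho_{f,s}(h_f)=\rho_{f,t}(h_f)$. So $\tr$ is the same for all choices of the $\rho_f$.

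{\bf The state is a Markov trace.} Fix $s$, and compute $\tr$ with the choice $\rho_f=\rho_{f,s}$ for all $f\ni s$. Property (c) gives $\tr(e_sy)=\tr(ye_s)$ for all $y$. Since $s$ is arbitrary, $\tr$ is a trace. If a word $y$ does not contain $e_s$, it is trivial in the factor $\cB_s$. Applying $\omega_s$ first and using~\eqref{eq:markov}, we get $\tr(ye_s)=\tau\tr(y)$.
\end{proof}

\begin{theorem}\label{thm:main}
Every $\delta\geq32$ is admissible for every Coxeter graph. If the graph has no edge labeled $4$, every $\delta\geq\sqrt{512}$ is admissible.
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ has no label $4$. For rational $Q\geq512$, combine Theorem~\ref{thm:spider}, Lemma~\ref{lem:weights} and Theorem~\ref{thm:glue}. Lemma~\ref{lem:basic}(a) extends the conclusion to all real $Q\geq512$. The general case follows from Lemma~\ref{lem:basic}(c).
\end{proof}

\section{Consequences and further questions}
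\label{sec:further}

We first prove the two corollaries of the introduction. We then turn to type $E$, where a lower bound on the threshold appears, and end with some open problems.

\subsection{Three legs suffice}

Let $Y_n$ be the simply laced tree formed by a center and three legs of $n$ vertices each.

\begin{theorem}\label{thm:tripod}
Let $\delta\geq2$. If $\delta$ is admissible for all $Y_n$, then it is admissible for every simply laced graph.
\end{theorem}

\begin{proof}
By compactness, $\cS_3$ has a leg trace. Theorem~\ref{thm:glue} and Lemma~\ref{lem:weights} then cover the graphs of maximal degree at most $3$. We continue by induction on $\sum_s\max(\deg s-3,0)$.

Let $s$ be a vertex of $\Gamma$ of degree at least $4$. Replace it by a path $s_1,u,s_2$, join two of its former neighbors to $s_1$, and join the others to $s_2$. By induction, the algebra of the new graph has a positive Markov trace $\tr$. Write $e_1,e_2$ for $e_{s_1},e_{s_2}$. In the corner with unit $e_u$, put
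\[
\tilde e_s=Q\,e_ue_1e_2e_u,\qquad\tilde e_t=e_ue_t\quad(t\in S\setminus\{s\}).
\]
From $e_2e_ue_2=\tau e_2$ we see that $\tilde e_s$ is a projection. If $t$ is joined to $s_1$, then $e_t$ commutes with $e_u$ and $e_2$, and
\begin{align*}
\tilde e_t\tilde e_s\tilde e_t&=Q\,e_u(e_te_1e_t)e_2e_u=\tau\tilde e_t,\\
\tilde e_s\tilde e_t\tilde e_s&=Q^2e_ue_1e_t(e_2e_ue_2)e_1e_u=\tau\tilde e_s .
\end{align*}
The case of $s_2$ is symmetric, and the remaining relations of $\TL_\delta(\Gamma)$ are clear.

The form $Q\tr$ is a tracial state on the corner, and it inherits the Markov property at each $t\neq s$. If $y$ is a word in the $\tilde e_t$ with $t\neq s$, then $\tr(y\tilde e_s)=Q\tr(ye_1e_2)=\tau\tr(y)$.
\end{proof}

\subsection{Infinite graphs}

\begin{corollary}\label{cor:vN}
Let $\Gamma$ be a countable simple graph and $0<\tau\leq1/512$. There are projections $e_s$ in a von Neumann algebra with a faithful normal tracial state, which satisfy $e_se_te_s=\tau e_s$ on edges, commute on non-edges, and have the Markov property at every vertex.
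\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to an exhaustion of $\Gamma$ by finite induced subgraphs. Take a limit trace by compactness, and apply the Gelfand--Naimark--Segal construction.
\end{proof}

\subsection{Type $E$}

For an independent set $I\subseteq S$, write $e_I=\prod_{s\in I}e_s$. The algebra $\TL_\delta(E_n)$ is finite dimensional for all $n\geq6$~\cite{Fan,Graham}, and a trace on it is determined by its values on the $e_I$. The latter fact is~\cite[Lemma 5.2]{GreenE}; its proof divides only by $\delta$, so it applies to every $\delta>0$.

The trace of Theorem~\ref{thm:main} is therefore Green's trace. We conclude that Green's trace is positive for all $n$ simultaneously when $\delta^2\geq512$. In contrast with type $A$, this fails for some $\delta>2$.

\begin{proposition}\label{prop:sharp}
Let $r_n$ be the spectral radius of the graph $E_n$. No transcendental $\delta<r_n$ is admissible for $E_n$. Since $r_{10}>2$, the bound in Theorem~\ref{thm:main} cannot be replaced by $2$.
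\end{proposition}

\begin{proof}
Let $\delta$ be transcendental and admissible. The Markov trace is a linear combination of characters $\chi_j$ of irreducible $*$-representations on Hilbert spaces. The vectors $(\chi_j(e_I))_I$ have integer entries, and their span $U$ contains $(\tau^{|I|})_I$. By transcendence, a rational linear form vanishing on $U$ vanishes on the indicator vector of $\{I:|I|=k\}$ for each $k$. So these vectors lie in $U$.

Let $A$ be the adjacency matrix and $H=1+A/\delta$. The algebra acts on the space with basis $(v_s)_{s\in S}$ by $e_sv_t=H_{st}v_s$. This module is irreducible, because $H$ is invertible and the graph is connected. Its character takes the value $n$, $1$ or $0$ on $e_I$, according as $|I|=0$, $|I|=1$ or $|I|\geq2$. So the character is a linear combination of the $\chi_j$, and must be one of them.

The module thus has a positive definite invariant Hermitian form. By irreducibility this form is proportional to the invariant form $H$, whose diagonal entries are $1$. So $H$ is positive definite. As $E_n$ is bipartite, $1-r_n/\delta$ is an eigenvalue of $H$, and $\delta>r_n$.
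\end{proof}

\subsection{Further questions}

Let $\delta_*$ be the least number such that every $\delta\geq\delta_*$ is admissible for all simply laced graphs. We have shown that $2<\delta_*\leq\sqrt{512}$, and we do not know its value. By Theorem~\ref{thm:tripod} it is determined by the trees $Y_n$. It would also be interesting to know whether the values below $\delta_*$ which are admissible for all these graphs form a countable set.

We have not shown that our traces are faithful. Faithfulness would mean that the monomials indexed by fully commutative elements remain linearly independent as operators. Is there an absolute constant above which every simply laced $\TL_\delta(\Gamma)$ has a faithful positive Markov trace? The explicit heaps of~\cite{BJN} make the affine types a natural first case.

Finally, the Hecke algebras of type $A$ have further positive Markov traces, which do not factor through the Temperley--Lieb quotient~\cite{Wenzl}. One may ask which of them extend to all Coxeter graphs when the parameter is large.

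\end{document}
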